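# Rough invariance principles for fractionally integrated nonlinear processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove a joint invariance principle for the iterated sums of all orders of multivariate fractionally integrated nonlinear processes. After a deterministic correction, they converge in $p$-variation to a fractional Brownian rough path whenever the Hurst indices of any two coordinates add up to more than $1/2$. The innovations need only a summable dependence measure and the moments already required for ordinary partial sums. The thresholds for the indices and for the moments are sharp. The results are applied to fractional stochastic integrals, cointegrating regressions and nonlinear autoregressions.

## 1. Introduction

Invariance principles for partial sums are the starting point of asymptotic theory for nonstationary time series, but they rarely suffice. Regression estimators involve double sums, and nonlinear recursions involve iterated sums of every order. In more than one dimension these are not continuous functionals of the partial sum process. The purpose of this paper is to find their joint limit for fractionally integrated nonlinear processes. Let

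$$(1.1)\qquad u_t=(u_t^1,\dots,u_t^m)=F(\dots,\varepsilon_{t-1},\varepsilon_t),\qquad \mathbf Eu_t=0,$$

where the $\varepsilon_t$ are iid. For $a=1,\dots,m$ let $|d_a|<1/2$, $H_a=d_a+1/2$ and $(1-z)^{-d_a}=\sum_{j\ge0}\psi_j^az^j$. The Type I and Type II fractional processes are

$$(1.2)\qquad X_t^a=\sum_{j=0}^\infty\psi_j^au_{t-j}^a,\qquad Y_t^a=\sum_{j=0}^{t-1}\psi_j^au_{t-j}^a .$$

Convergence of the partial sums to fractional Brownian motion goes back to Davydov [10]; see [22] for multivariate Type II processes. Wu and Shao [27] proved it for scalar innovations of the form (1.1), with $q>1/H$ moments when $H<1/2$. Other projective conditions are treated in [11], and Johansen and Nielsen [18] showed that the exponent $1/H$ cannot be lowered. For double sums, Davidson and de Jong [8] considered weakly dependent integrators, and Davidson and Hashimzade [9] considered fractional integrators in linear models.

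Sums of all orders are the subject of Lyons' theory of rough paths [13, 21]. Coutin and Qian [7] constructed the fractional Brownian rough path for $H>1/4$. Rough invariance principles are known in many settings where the limit has index at least $1/2$; see [4, 6, 12, 15]. Much less is known for non-Gaussian noise with $H<1/2$. The closest results we know are those of Bardina et al. [1, 2]. The Donsker-type theorem in [2] concerns Type II processes with $1/3<H<1/2$ and bounded iid innovations with independent coordinates.

We treat both types of processes, nonlinear innovations with $q>1/H$ moments, and the whole range $H>1/4$. The coordinates may be correlated and may have different indices. In this generality the iterated sums diverge unless they are corrected. For a common index there is a correction given by the autocovariances and, when $H\le1/3$, a second one given by the third moments.

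Corrections by Lie polynomials are studied in [5]. Fixing the means by renormalization and bounding the fluctuations inductively, through their sensitivity to the noise, is the strategy of [14, 17, 19]. Those papers use a spectral gap inequality, which forces all moments to be finite. We use instead a block version of Wu's dependence measure [25], and show that it is stable under products and under changes of scale. That $p$-variation permits optimal moment conditions was observed for $H=1/2$ in [6].

Section 2 states the invariance principles. Section 3 treats stochastic integrals and nonlinear recursions. The proofs are collected in the appendix.

## 2. Main Results

We begin with the dependence condition. Write $\|\xi\|_q=(\mathbf E|\xi|^q)^{1/q}$ for $q>0$. For a function $\xi$ of $(\varepsilon_j)$ and $I\subset\mathbf Z$, let $\xi_{[I]}$ be obtained by replacing $\varepsilon_j$, $j\in I$, with independent copies. We assume that $u_0^a\in\mathcal L^{q_a}$ and

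$$(2.1)\qquad \Theta_a:=\sum_{k\ge0}\delta_a(k)<\infty,\qquad \delta_a(k)=\|u_k^a-(u_k^a)_{[\{0\}]}\|_{q_a},$$

where $q_a>1/H_a$ if $d_a\le0$, and $q_a=2$ if $d_a>0$.

Let $W$ be a two-sided Brownian motion with covariance matrix $\Omega=\sum_{k\in\mathbf Z}\mathbf Eu_0u_k^\top$, and put

$$B^a(t)=\frac1{\Gamma(d_a+1)}\int_{-\infty}^t\{(t-s)^{d_a}-(-s)^{d_a}\mathbf 1_{s<0}\}\,dW^a(s).$$

Let $P(t)$ be the contribution of $s<0$, so that $B-P$ is the Type II motion. Since $\|(P^a)'(t)\|_2\le Ct^{H_a-1}$, the process $P$ has bounded variation on $[0,1]$.

Fix $p>1/\min_aH_a$. A *word* $w=a_1\cdots a_k$ in the letters $1,\dots,m$ has length $|w|=k$. It is *mixed* if it contains two different letters. It is *light* if $H_{a_1}+\dots+H_{a_k}\le1$, and *heavy* otherwise. We multiply linear combinations $g=\sum_wg^ww$ by concatenation, discarding words longer than $p$, and write $g^{(r)}$ for the part of degree $r$. A *Lie polynomial* is a linear combination of letters and their iterated commutators. The exponentials of Lie polynomials form a group $G$.

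For a continuous path $\mathbf x:[0,1]\to G$ with $\mathbf x(0)=1$, put $\mathbf x(I)=\mathbf x(s,t)=\mathbf x(s)^{-1}\mathbf x(t)$ when $I=[s,t]$. The identity $\mathbf x(s,t)=\mathbf x(s,r)\mathbf x(r,t)$ is Chen's relation. The $p$-variation distance is

$$\rho_p(\mathbf x,\mathbf y)=\sum_{1\le|w|\le p}\ \sup_{\mathcal D}\Big(\sum_{I\in\mathcal D}|\mathbf x^w(I)-\mathbf y^w(I)|^{p/|w|}\Big)^{|w|/p},$$

where $\mathcal D$ ranges over partitions of $[0,1]$. We call $\mathbf x$ a *rough path* if $\rho_p(\mathbf x,1)<\infty$, and write $\Rightarrow$ for weak convergence. We use three standard facts; see [13, Chapters 9, 10 and 12] and [3].

**(R1)** Let $V_1,\dots,V_m$ be $C_b^\infty$ vector fields, that is, bounded with bounded derivatives of all orders. The solution of $dy=V(y)\,d\mathbf x$ with a given initial point depends continuously, in the uniform norm, on $\mathbf x$.

**(R2)** Addition of a path $f$ extends to a translation $\tau_f\mathbf x$ of rough paths. If $1\le r\le p$ and $1/p+1/r>1$, it is jointly continuous for $\rho_p$ and the $r$-variation norm of $f$.

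**(R3)** Suppose that $\mathbf x'(t)=\mathbf x(t)z(t)$, where $z$ is a step function whose values are Lie polynomials. Translation by a polygon $f$ replaces $z$ by $z+f'$, and the equation in (R1) becomes $y'=V_{z(t)}(y)$. Here $z\mapsto V_z$ is linear and maps commutators to Lie brackets.

A *counterterm* is a nonrandom Lie polynomial supported on mixed light words. Given a counterterm $c_n$, put $x_{n,t}^a=n^{-H_a}X_t^a$ and define

$$(2.2)\qquad \mathbf X_n'(t)=\mathbf X_n(t)(nx_{n,\lceil nt\rceil}-c_n),\qquad \mathbf X_n(0)=1.$$

Thus $\mathbf X_n(k/n)=\prod_{t=1}^k\exp(x_{n,t}-c_n/n)$. If $c_n=0$, then $\mathbf X_n^{a_1\cdots a_k}(1)$ is the sum of $x_{n,t_1}^{a_1}\cdots x_{n,t_k}^{a_k}$ over $1\le t_1\le\dots\le t_k\le n$, with a factor $1/j!$ for each group of $j$ equal indices. Define $\mathbf Y_n$ in the same way from $Y_t$.

A random rough path $\mathbf B$ with $\mathbf B^{(1)}=B$ is a *centered lift* of $B$ if the following hold for every mixed word $w$ and every $t\in[0,1]$, where $I_k=[(k-1)t/K,kt/K]$ and $K\to\infty$.

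- If $w$ is heavy, then $\sum_{k=1}^K\mathbf B^w(I_k)\to0$ in probability.
- If $w$ is light, then $\mathbf E\mathbf B^w(I)$ exists and depends only on $|I|$, $\mathbf E(\log\mathbf B(1))^w=0$, and $\sum_{k=1}^K\{\mathbf B^w(I_k)-\mathbf E\mathbf B^w(I_k)\}\to0$ in $\mathcal L^1$.

By Chen's relation, this says that each iterated integral is a limit of Riemann sums built from the shorter ones, with centering in the light case.

**Theorem 2.1.** *Assume (2.1) and*

$$(2.3)\qquad H_a+H_b>1/2\quad\text{for all }a\ne b.$$

*Then the following hold for every $p>1/\min_aH_a$.*

(i) *$B$ has an almost surely unique centered lift $\mathbf B$.*

(ii) *For each $n$ there is exactly one counterterm $c_n$ such that $\mathbf E(\log\mathbf X_n(1))^w=0$ for all mixed light $w$. With this choice, $\mathbf X_n\Rightarrow\mathbf B$ with respect to $\rho_p$.*

(iii) *With the same counterterms, $\mathbf Y_n\Rightarrow\tau_{-P}\mathbf B$ with respect to $\rho_p$.*

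The limits depend on the innovations only through $\Omega$. For a common index the counterterms are explicit. Let $R(k)=\mathbf EX_0X_k^\top$ and $S_n=\exp(X_1)\cdots\exp(X_n)$, and identify a matrix $A$ with $\sum_{a,b}A_{ab}\,ab$.

**Theorem 2.2.** *Assume (2.1) and $H_1=\dots=H_m=H>1/4$. Then $\mathbf B$ is the canonical lift of [7], the limit of the iterated integrals of the dyadic polygonal interpolations of $B$. If $H>1/2$, or if the vectors $u_t$ are iid, then $c_n=0$. If $H\le1/2$ and $H\ne1/3$, the convergence in Theorem 2.1 also holds with*

$$(2.4)\qquad c_n=n^{1-2H}\Lambda_2+n^{1-3H}\Lambda_3,$$

*where $\Lambda_2=\frac12\sum_{k\ge1}\{R(k)-R(k)^\top\}$, $\Lambda_3=0$ if $H>1/3$, and $\Lambda_3=\lim n^{-1}\mathbf ES_n^{(3)}$ if $H<1/3$. If $H=1/3$, it holds with the last term of (2.4) replaced by $n^{-1}\mathbf E(\log S_n)^{(3)}$.*

**Remark 2.1.** The cubic term can be needed even for bounded white noise. Let $\sigma_t,\sigma_t'$ be independent symmetric signs, $u_t=(\sigma_t,\sigma_{t-1}',\sigma_{t-2}\sigma_{t-2}')$ and $1/4<H<1/3$. Then $\Lambda_2=0$. Put $\bar\Psi_s=\sum_{j<s}\psi_j+\psi_s/2$. Since $\sum_j\psi_j=0$, summing over the first and last indices gives

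$$\Lambda_3^{123}=\sum_{s\ge2}(-\psi_{s-1})\big(\bar\Psi_s\bar\Psi_{s-2}+\psi_s\psi_{s-2}/12\big).$$

This is positive because $\psi_j<0$ for $j\ge1$ and $\bar\Psi_s\ge|\psi_s|/2>0$.

We close this section with comments on the assumptions. Condition (2.1) holds for linear processes with summable coefficients and for geometrically contracting nonlinear models, given the stated moments; see [25]. It requires no mixing, density or cumulant assumption. For $d_a\ne0$ the moments are exactly those of [27], and their exponent is sharp already for partial sums [18]. We do not treat the endpoint $q_a=1/H_a$. The projective condition of [27] is weaker than (2.1), but Remark 4.1 shows that it does not suffice here. Theorem 3.1 shows that (2.3) is sharp.

## 3. Applications

Let $m=2$ and $h=H_1+H_2$. The basic statistic of fractional cointegration is

$$G_n=\sum_{t=1}^nz_tX_t^2,\qquad z_t=\sum_{s=1}^tX_s^1 ,$$

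where superscripts denote coordinates. The next theorem covers every pair of memory parameters.

**Theorem 3.1.** *Assume (2.1).*

(i) *If $h>1/2$, then $n^{-h}(G_n-\mathbf EG_n)\Rightarrow\mathcal I:=\mathbf B^{12}(1)-\mathbf E\mathbf B^{12}(1)$, jointly with the partial sums. The variable $\mathcal I$ is the $\mathcal L^1$ limit of the centered Riemann sums for $\int_0^1B^1\,dB^2$ over uniform partitions.*

(ii) *If $h=1/2$, then*

$$\frac{G_n-\mathbf EG_n}{\sqrt{n\log n}}\Rightarrow N\Big(0,\ \frac{\Omega_{11}\Omega_{22}-\Omega_{12}^2\cos\pi(d_1-d_2)}{\pi}\Big).$$

(iii) *If $h<1/2$, then $n^{-1/2}(G_n-\mathbf EG_n)\Rightarrow N(0,\sigma^2)$ for some $\sigma^2\ge0$. If the $u_t$ are iid normal and $\det\Omega>0$, then $\sigma^2>0$.*

In particular, if $h=1/2$ and $\det\Omega>0$, no choice of counterterms makes $\mathbf X_n$ tight. For a statistical consequence of (i), let $\hat\theta$ be the least squares estimator in $y_t=\theta z_t+X_t^2$. If $h>1/2$ and $\Omega_{11}>0$, then

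$$n^{1+H_1-H_2}\Big(\hat\theta-\theta-\frac{\mathbf EG_n}{\sum_{t\le n}z_t^2}\Big)\Rightarrow\frac{\mathcal I}{\int_0^1B^1(t)^2\,dt}.$$

We next consider nonlinear systems driven by fractional noise. Let $V_1,\dots,V_m$ be $C_b^\infty$ vector fields on a Euclidean space, and fix an initial point. Under the assumptions of Theorem 2.1, (R1) and (R3) show that the solutions of

$$y'(t)=\sum_an^{1-H_a}V_a(y(t))X_{\lceil nt\rceil}^a-V_{c_n}(y(t))$$

converge weakly to the solution of $dy=V(y)\,d\mathbf B$. The same holds for Type II noise with $\tau_{-P}\mathbf B$. Autoregressions have the same limit after a different correction.

**Theorem 3.2.** *Assume (2.1) and $H_1=\dots=H_m=H\in(1/4,1/2)$. Let $U=\sum_{a,b}\sum_{k\ge1}R_{ab}(k)\,DV_b\,V_a$. There are nonrandom vector fields $U_n$ such that, for*

$$(3.1)\qquad y_t=y_{t-1}+n^{-H}\sum_aV_a(y_{t-1})X_t^a-n^{-2H}U(y_{t-1})-U_n(y_{t-1}),$$

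*the process $y_{\lfloor nt\rfloor}$ converges weakly in the uniform norm to the solution of $dy=V(y)\,d\mathbf B$. If $H>1/3$, then $U_n=0$. Otherwise $U_n$ is a linear combination of the fields $DV_c\,DV_b\,V_a$ and $D^2V_c(V_a,V_b)$, with coefficients that do not depend on $V$ and are at most $n^{-3H+o(1)}$ in absolute value.*

## 4. Appendix

Let $T$ be the shift, so that $Tu_t=u_{t+1}$. Constants $C$ do not depend on $n$, $\ell$ or $K$. For parameters $q>1$ and $0\le\mu<1$, put

$$q'=\min(q,2),\qquad s=1/(1-\mu),\qquad \gamma=1/q'+\mu .$$

The $\ell$-*blocks* are the sets $J_k=(k\ell,(k+1)\ell]\cap\mathbf Z$. Define

$$\Delta_\ell(\xi)=\Big(\sum_{k\in\mathbf Z}\|\xi-\xi_{[J_k]}\|_q^s\Big)^{1/s},\qquad N_\ell(\xi)=\|\xi\|_q+\Delta_\ell(\xi).$$

The parameter $\mu$ is needed only for coordinates with long memory.

**Lemma 4.1.** *Suppose that $\gamma\le1$, or equivalently $s\le q'$. Then:*

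(a) $\|\xi-\mathbf E\xi\|_q\le C\Delta_\ell(\xi)$;

(b) $\Delta_\ell(T^k\xi)\le C\Delta_{\ell'}(\xi)$ *for all $k$ and all $\ell'\le\ell$;*

(c) $\Delta_{K\ell}\big(\sum_{i=0}^{K-1}T^{i\ell}\xi\big)\le CK^\gamma\Delta_\ell(\xi)$;

(d) $N_\ell(\xi_1\xi_2)\le N_\ell(\xi_1)N_\ell(\xi_2)$, *where the parameters of the two factors satisfy $1/q=1/q_1+1/q_2$ and $\mu=\mu_1+\mu_2$.*

*Proof.* Let $J$ be the disjoint union of $I_1,I_2,\dots$, and let $\xi_0=\mathbf E(\xi\mid\varepsilon_j,\,j\notin J)$. Reveal the innovations in $I_1,I_2,\dots$ in turn. The $i$th martingale difference of $\xi-\xi_0$ is a conditional expectation of $\xi-\xi_{[I_i]}$. Hence, for $I\subset J$, Burkholder's inequality gives

$$(4.1)\qquad \tfrac12\|\xi-\xi_{[I]}\|_q\le\|\xi-\xi_0\|_q\le C\Big(\sum_i\|\xi-\xi_{[I_i]}\|_q^{q'}\Big)^{1/q'}.$$

The inequality remains true with $s$ in place of $q'$. Taking $J=\mathbf Z$ proves (a). For (b), cover each $\ell$-block by the shifted $\ell'$-blocks that meet it. Each of these is used at most twice.

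For (c), let $\theta_k=\|\xi-\xi_{[J_k]}\|_q$ and let $A_j$ be the set of integers in $[(j-1)K,(j+1)K)$. Resampling one $\ell$-block inside the $j$th $K\ell$-block changes the sum in $\mathcal L^q$ by at most

$$\sum_{k\in A_j}\theta_k\le(2K)^\mu\Big(\sum_{k\in A_j}\theta_k^s\Big)^{1/s}.$$

By (4.1), resampling all $K$ of them changes it by at most $CK^{1/q'}$ times this bound. Each $k$ lies in two of the sets $A_j$, and (c) follows.

Finally, (d) follows from Hölder's inequality applied to $(\xi_1-\xi_{1[I]})\xi_2+\xi_{1[I]}(\xi_2-\xi_{2[I]})$, since $s\ge\max(s_1,s_2)$. □

**Lemma 4.2.** *Assume (2.1), and let $|\cdot|_2$ be the $\ell^2$ norm. For $\xi=\sum_j\beta_ju_j^a$ and $q=q_a$,*

$$(4.2)\qquad \|\xi\|_q\le C\Theta_a|\beta|_2,\qquad \Delta_\ell(\xi)\le C\Theta_a\Big(\sum_k|\beta\mathbf 1_{J_k}|_2^s\Big)^{1/s}.$$

*If $1/q=1/q_1+1/q_2\le1/2$, then*

$$(4.3)\qquad \Big\|\sum_{j,k}f(j,k)(u_j^1u_k^2-\mathbf Eu_j^1u_k^2)\Big\|_q\le C\Theta_1\Theta_2|f|_2.$$

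*Proof.* By approximation it suffices to treat finite sums. Resampling $\varepsilon_i$ changes $\xi$ in $\mathcal L^q$ by at most $\sum_k\delta_a(k)|\beta_{i+k}|$. By (4.1) and Minkowski's inequality, resampling a set $I$ changes it by at most $C\sum_k\delta_a(k)|\beta\mathbf 1_{I+k}|_2$. This gives (4.2).

By the product identity above and (4.2), resampling $\varepsilon_i$ changes the form in (4.3) by at most

$$C\Theta_2\sum_j\delta_1(j-i)|f(j,\cdot)|_2+C\Theta_1\sum_k\delta_2(k-i)|f(\cdot,k)|_2,$$

where $\delta_a$ vanishes at negative arguments. Take the $\ell^2$ norm in $i$ and use (4.1). □

The next result is the main step. It turns an invariance principle into a rough one and makes no use of the fractional filter.

Give each letter parameters $\alpha_a\in(0,1)$, $q_a>1/\alpha_a$ and $\mu_a\ge0$. Extend $\alpha$, $1/q$ and $\mu$ additively to words, and suppose that no $\alpha_w$ equals 1. In the proposition, *light* means $\alpha_w<1$, and counterterms and centered lifts are understood accordingly. Put

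$$\gamma_w=\max(1/2,1/q_w)+\mu_w\ \text{ for light }w,\qquad \gamma_w=\max(1,1/q_w)\ \text{ for heavy }w.$$

Light words have $q_w>1$, and heavy words have $\gamma_w<\alpha_w$. A quantity indexed by $w$ is always measured with the parameters $(q_w,\mu_w)$.

**Proposition 4.1.** *Suppose that $\gamma_w\le1$ for all light words and $\gamma_w<\alpha_w$ for all mixed light words. For each $n$, let $x_{n,t}=T^tx_{n,0}$ be functions of an iid sequence such that*

$$(4.4)\qquad N_\ell\Big(\sum_{t=1}^\ell x_{n,t}^a\Big)\le C(\ell/n)^{\alpha_a},\qquad 1\le\ell\le n.$$

*Assume that the finite dimensional distributions of $\sum_{k\le nt}x_{n,k}$ converge to those of a continuous process $B$. Let $p>1/\min_a\alpha_a$, and define $\mathbf X_n$ by (2.2) with counterterms such that $\mathbf E(\log\mathbf X_n(1))^w\to0$ for all mixed light $w$. Then $B$ has a unique centered lift $\mathbf B$, $\mathbf X_n\Rightarrow\mathbf B$ with respect to $\rho_p$, and*

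$$(4.5)\qquad \|\mathbf X_n^w(I)\|_{q_w}\le C|I|^{\alpha_w},\qquad |c_n^w|\le Cn^{1-\alpha_w}.$$

*Proof. Step 1: bounds on the grid.* Write $Z_\ell=\mathbf X_n(\ell/n)$. We prove by induction on $|w|$ that, for $1\le\ell\le n$,

$$(4.6)\qquad N_\ell(Z_\ell^w)\le C(\ell/n)^{\alpha_w}\ \ (w\text{ light}),\qquad \|Z_\ell^w\|_{q_w}\le C(\ell/n)^{\alpha_w}\ \ (w\text{ heavy}).$$

If $w$ consists of $k$ copies of one letter $a$, then $Z_\ell^w=(Z_\ell^a)^k/k!$. In this case (4.6) follows from (4.4), Lemma 4.1(d) and Hölder's inequality.

Let $w$ be mixed and light, and write $\alpha=\alpha_w$. Chen's relation gives

$$(4.7)\qquad Z_{k+\ell}^w=Z_k^w+T^kZ_\ell^w+\zeta_{k,\ell},\qquad \zeta_{k,\ell}=\sum_{w=vv'}Z_k^v\,T^kZ_\ell^{v'},$$

where $v,v'$ are nonempty. They are light, so the induction hypothesis and Lemma 4.1(b),(d) yield

$$(4.8)\qquad N_{k+\ell}(\zeta_{k,\ell})\le C((k+\ell)/n)^\alpha,\qquad k+\ell\le n.$$

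Since $(\log Z_1)^w=-c_n^w/n$, the variable $Z_1^w+c_n^w/n$ is a fixed linear combination of products $Z_1^{w_1}\cdots Z_1^{w_j}$ with $w=w_1\cdots w_j$ and $j\ge2$. Therefore

$$(4.9)\qquad N_1(Z_1^w+c_n^w/n)\le Cn^{-\alpha}.$$

Put $\zeta_0=Z_1^w$ and $\zeta_i=\zeta_{2^{i-1},2^{i-1}}$ for $i\ge1$. Iterating (4.7) gives

$$(4.10)\qquad Z_{2^j}^w=\sum_{i=0}^j\ \sum_{0\le k<2^{j-i}}T^{k2^i}\zeta_i .$$

The seminorm $\Delta$ ignores constants. Thus (4.8), (4.9), Lemma 4.1(c) and $\gamma_w<\alpha$ imply

$$\Delta_{2^j}(Z_{2^j}^w)\le C\sum_{i=0}^j2^{(j-i)\gamma_w}(2^i/n)^\alpha\le C(2^j/n)^\alpha .$$

For general $\ell$, apply (4.7) along the binary expansion of $\ell$, starting with the largest power. Each power $2^j$ in the expansion contributes a shift of $Z_{2^j}^w$ and at most one shift of some $\zeta_{2^j,k}$ with $k<2^j$. Applying Lemma 4.1(b) to each term and summing a geometric series, we get $\Delta_\ell(Z_\ell^w)\le C(\ell/n)^\alpha$.

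It remains to bound $e(\ell)=\mathbf EZ_\ell^w$. By (4.7) and (4.8),

$$|e(k+\ell)-e(k)-e(\ell)|\le C((k+\ell)/n)^\alpha .$$

Let $2^J\le n<2^{J+1}$ and $\lambda=2^{-J}e(2^J)$. Since $\alpha<1$, for $j\le J$ we have

$$|e(2^j)-2^j\lambda|\le C2^j\sum_{i=j}^{J}2^{-i}(2^i/n)^\alpha\le C(2^j/n)^\alpha .$$

Binary expansion extends this to $|e(\ell)-\ell\lambda|\le C(\ell/n)^\alpha$ for all $\ell\le n$. Now $e(n)$ is bounded, because it differs from $\mathbf E(\log Z_n)^w$ by expectations of products of shorter coordinates. Hence $|n\lambda|\le C$ and $|e(\ell)|\le C(\ell/n)^\alpha$. With Lemma 4.1(a), this proves (4.6) for $w$. The bound on $c_n^w$ then follows from (4.9).

Let $w$ be mixed and heavy. Then $c_n^w=0$, and Hölder's inequality gives (4.8) and (4.9) with $\|\cdot\|_{q_w}$ in place of $N$. The functional $\|\cdot\|_{q_w}^{\min(1,q_w)}$ is subadditive, so a sum of $K$ shifts of $\xi$ has norm at most $K^{\gamma_w}\|\xi\|_{q_w}$. Since $\gamma_w<\alpha_w$, (4.10) and binary expansion again give geometric series, and (4.6) follows.

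If $I$ lies within the $k$th grid interval, then $\mathbf X_n(I)=\exp\{n|I|(x_{n,k}-c_n/n)\}$. The exponent is supported on light words $v$, and its $v$-coordinate has norm at most $Cn|I|n^{-\alpha_v}\le C|I|^{\alpha_v}$. This proves (4.5) for such $I$. Any other interval splits into at most three pieces of the kinds already treated.

*Step 2: tightness.* We use a variant of the dyadic argument in [21]. Choose $p_a\in(1/\alpha_a,\min(q_a,p))$ and extend $1/p_a$ additively to words. Choose $\kappa>0$ with $\alpha_wp_w>1+\kappa$ for $1\le|w|\le p$. Define

$$\omega_n(J)=\sum_{1\le|w|\le p}\ \sum_{I\subset J,\ I\text{ dyadic}}|I|^{-\kappa}|\mathbf X_n^w(I)|^{p_w}.$$

This function of the interval $J$ is superadditive, and $\sup_n\mathbf E\omega_n([0,1])<\infty$ by (4.5). An interval $J$ with dyadic endpoints can be partitioned into dyadic intervals $I$, with at most two of each length. Each satisfies $|\mathbf X_n^v(I)|\le(|I|^\kappa\omega_n(J))^{1/p_v}$. Chen's relation gives

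$$|\mathbf X_n^w(J)|\le\sum_{w=w_1\cdots w_k}\prod_{i=1}^k\sum_I|\mathbf X_n^{w_i}(I)|\le C\big(|J|^\kappa\omega_n(J)\big)^{1/p_w}.$$

Let $\bar p=\max_ap_a<p$, so that $\bar p/|w|\ge p_w$. The paths with $\omega_n([0,1])\le M$ are therefore equicontinuous and bounded in $\bar p$-variation. By the Arzelà–Ascoli theorem and interpolation with the uniform norm, they form a relatively compact set for $\rho_p$. Hence $\mathbf X_n$ is tight.

*Step 3: every limit point is a centered lift.* Let $\ell=\lfloor nt/K\rfloor$. For mixed light $w$, (4.6) and Lemma 4.1(a),(c) give

$$\Big\|\sum_{k=0}^{K-1}T^{k\ell}(Z_\ell^w-\mathbf EZ_\ell^w)\Big\|_{q_w}\le CK^{\gamma_w-\alpha_w}.$$

For heavy $w$ the same bound holds without centering. The light coordinates of $\mathbf X_n$ and $\log\mathbf X_n$ are uniformly integrable, because $q_w>1$. Their means thus converge along any weakly convergent subsequence, and stationarity of the means passes to the limit. By Fatou's lemma so do the displayed bounds, which tend to zero as $K\to\infty$.

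*Step 4: uniqueness.* Let $\mathbf B,\tilde{\mathbf B}$ be centered lifts of $B$ on one probability space, and suppose that they agree on words shorter than a mixed word $w$. Put $f(t)=\mathbf B^w(t)-\tilde{\mathbf B}^w(t)$. Chen's relation gives $\mathbf B^w(s,t)-\tilde{\mathbf B}^w(s,t)=f(t)-f(s)$. Summing over the intervals $I_k$ shows that $f(t)=0$ if $w$ is heavy, and that $f(t)=\mathbf Ef(t)$ if $w$ is light. In the latter case stationarity of the means gives $\mathbf Ef(t)=t\mathbf Ef(1)$ for rational $t$, and the normalization of the logarithm gives $\mathbf Ef(1)=0$. By continuity $f=0$.

Unmixed coordinates are determined by $B$, so induction gives $\mathbf B=\tilde{\mathbf B}$. Any two limit laws can be coupled to be conditionally independent given $B$. Hence they coincide, and the lift is a measurable function of $B$. □

*Proof of Theorem 2.1.* We construct $c_n$ by induction on the degree. The part $c_n^{(r)}$ does not affect lower degrees, and

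$$(\log\mathbf X_n(1))^{(r)}=-c_n^{(r)}+L_r,$$

where $L_r$ is a random Lie polynomial involving only the lower parts of $c_n$. Its light coordinates are integrable by Hölder's inequality. Lie polynomials are preserved by taking expectations and by restricting to words with prescribed numbers of each letter. Thus the mean of the light part of $L_r$ is the unique admissible choice of $c_n^{(r)}$.

Take $\alpha_a=H_a-\eta$. Let $\mu_a=d_a+\eta$ if $d_a>0$, and $\mu_a=0$ otherwise. For small $\eta>0$ we have $q_a>1/\alpha_a$, no $\alpha_w$ equals 1, and the two meanings of "light" agree. Also $\gamma_w\le1$ for unmixed light words.

Let $w$ be mixed and light. If all its letters have $d_a\le0$, then $\gamma_w=\max(1/2,1/q_w)<\alpha_w$ for small $\eta$, by (2.3). Otherwise exactly one position of $w$ carries a letter $a$ with $d_a>0$. If $v$ is the rest of the word, then for small $\eta$

$$\gamma_w=H_a+\eta+1/q_v<\alpha_a+\alpha_v=\alpha_w .$$

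We now check (4.4), dropping the index $a$. Let $\Psi_k=\sum_{0\le j\le k}\psi_j$. Then $\Psi_k\sim k^d/\Gamma(d+1)$, $|\psi_k|\le C(k+1)^{d-1}$, and $\sum_{t=1}^\ell X_t=\sum_j\beta_ju_j$ with $\beta_j=\Psi_{\ell-j}-\Psi_{-j}$. Using the estimate for $\Psi$ on blocks near the origin and that for $\psi$ on the others, we obtain

$$|\beta\mathbf 1_{J_k}|_2\le C\ell^H(1+|k|)^{d-1}.$$

If $d\ne0$, then $\mu>d$, that is, $s(1-d)>1$. If $d=0$, only $k=0$ contributes. In both cases (4.2) gives $N_\ell(\sum_{t=1}^\ell X_t)\le C\ell^H$, which implies (4.4).

Under (2.1), the partial sums of $u_t$ differ by $o(\sqrt n)$ in $\mathcal L^2$ from those of a stationary ergodic martingale difference sequence [26, Theorem 1]. Hence, for step functions $\varphi$ of compact support,

$$n^{-1/2}\sum_j\varphi(j/n)^\top u_j\Rightarrow\int\varphi^\top dW,$$

with convergence of second moments. By (4.2), the same holds for any weights $\varphi_{n,j}$ such that $\varphi_{n,\lceil n\cdot\rceil}\to\varphi$ in $L^2(\mathbf R)$. The functions $n^{-d}(\Psi_{\lfloor nt\rfloor-\lceil n\cdot\rceil}-\Psi_{-\lceil n\cdot\rceil})$ converge almost everywhere to the kernel of $B(t)$. By the estimates for $\Psi$ and $\psi$, their $L^2$ mass near $0$, $t$ and $-\infty$ is uniformly small, so they converge in $L^2$. The finite dimensional distributions therefore converge, and Proposition 4.1 gives (i) and (ii).

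For (iii), let $P_n$ be the polygon with steps $n^{-H_a}(X_t^a-Y_t^a)$. By (R3), $\mathbf Y_n=\tau_{-P_n}\mathbf X_n$. Since $X_t-Y_t=\sum_{j\ge t}\psi_ju_{t-j}$, (4.2) gives $\|(P_n^a)'(t)\|_2\le Ct^{H_a-1}$. Thus the total variations of $P_n$ are bounded in $\mathcal L^2$, and

$$\|P_n^a(t)-P_n^a(s)\|_2\le C|t^{H_a}-s^{H_a}|.$$

By Kolmogorov's criterion after a change of time, and interpolation, $P_n$ is tight in $r$-variation for every $r>1$. Restricting the kernels above to the negative axis shows that $P_n$ converges to $P$ jointly with the partial sums. As $\mathbf B$ is a function of $B$, we get $(\mathbf X_n,P_n)\Rightarrow(\mathbf B,P)$. Now apply (R2). □

*Proof of Theorem 2.2.* Apply Proposition 4.1 to $x_{n,t}=B(t/n)-B((t-1)/n)$, taking as innovations the increments of $W$ within successive intervals of length $1/n$. The kernel of $B(\ell/n)$ has $L^2$ norm at most $C(\ell/n)^H(1+|k|)^{d-1}$ on the $k$th block, and is supported on one block if $d=0$. So (4.4) holds as before.

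Light words have length at most three. For these Gaussian increments the mean of the logarithm vanishes in degree two, because their autocovariance matrices are symmetric. It vanishes in degree three because odd moments vanish. No counterterm is needed, and the polygonal lifts converge in law to $\mathbf B$. For $H>1/4$ their dyadic subsequence converges almost surely to the canonical lift [7, 13]. The canonical lift is therefore $\mathbf B$.

Return to $X_t$. For $2\le r\le1/H$ put $e_r(n)=\mathbf E(\log S_n)^{(r)}$. With a counterterm $\sum_rn^{1-rH}A_r$, where $A_r$ has degree $r$, we have

$$(4.11)\qquad \mathbf E(\log\mathbf X_n(k/n))^{(r)}=n^{-rH}\{e_r(k)-kA_r\}.$$

Indeed, the terms of degree three that contain $A_2$ are linear in $X$ and have mean zero. So the counterterm of Theorem 2.1 has $A_r=e_r(n)/n$. If $H>1/2$ there is no such $r$. If the $u_t$ are iid, then $e_r(n)$ is a scalar multiple of the symmetric tensor $\mathbf Eu_0^{\otimes r}$, because $r\le3$. It is also a Lie polynomial, and hence is zero.

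By self-similarity, $\mathbf E(\log\mathbf B(t))^{(r)}=0$ for all $t$. Theorem 2.1, uniform integrability and (4.11) then give

$$\max_{n/2\le k\le n}|e_r(k)/k-e_r(n)/n|=o(n^{rH-1}).$$

If $rH<1$, summation over dyadic scales shows that $e_r(n)/n$ converges, with error $o(n^{rH-1})$. By (4.11) and Proposition 4.1, we may replace $A_r$ by this limit. The proof of Theorem 2.1(iii) is unaffected.

For $H\le1/2$ the sequence $R(k)$ is absolutely summable, and $e_2(n)=\frac12\sum_{k=1}^{n-1}(n-k)\{R(k)-R(k)^\top\}$. Thus $e_2(n)/n\to\Lambda_2$, which also settles $H=1/2$. Finally, if $H<1/3$, then with the counterterm of Theorem 2.1

$$\mathbf E\mathbf X_n^{(3)}(1)=n^{-3H}\{\mathbf ES_n^{(3)}-e_3(n)\}.$$

This is bounded by (4.5), so $\lim e_3(n)/n=\lim\mathbf ES_n^{(3)}/n$. □

**Remark 4.1.** Let $\mathcal P_0\xi=\mathbf E(\xi\mid\varepsilon_j,j\le0)-\mathbf E(\xi\mid\varepsilon_j,j<0)$. The condition $\sum_k\|\mathcal P_0u_k\|_q<\infty$ of [27] cannot replace (2.1) for any common $H\in(1/4,1/2)$, even for bounded innovations.

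Choose $H'\in(2H,1)$ and a causal standard Gaussian sequence $\xi_t$ with correlations asymptotic to $ck^{2H'-2}$, $c>0$. Let $v_t=2+\operatorname{sign}\xi_t$. Then $n^{-H'}\sum_{t\le n}(v_t-2)$ has a nondegenerate normal limit [23]. With independent symmetric signs $\sigma_t$, put $u_t^1=\sigma_t\sqrt{v_t}$ and $u_t^2=u_{t-1}^1$. Then $\mathcal P_0u_k=0$ for $k\ge2$. Since $X_t^2=X_{t-1}^1$, cancellation in the double sum gives

$$(\log S_n)^{12}=\frac14\sum_{t=1}^n(X_t^1+X_{t-1}^1)^2+O_{\mathbf P}(n^H).$$

Write $X_t^1+X_{t-1}^1=\sum_j\beta_ju_{t-j}^1$, where $\beta_j=O(j^{H-3/2})$. Given $(v_t)$, the sum of squares has mean $|\beta|_2^2\sum_{t\le n}v_t+O(1)$. It is a quadratic form in the signs with rank at most $n$ and bounded operator norm, so its conditional variance is $O(n)$. Thus $(\log S_n)^{12}$ fluctuates on the scale $n^{H'}\gg n^{2H}$, and no counterterm makes $\mathbf X_n$ tight.

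*Proof of Theorem 3.1.* (i) Take $p>\max(2,1/H_1,1/H_2)$. We have

$$n^{-h}G_n=\mathbf X_n^{12}(1)+c_n^{12}+\tfrac12n^{-h}\sum_{t=1}^nX_t^1X_t^2 .$$

After centering, the last sum is $O(n)$ in $\mathcal L^1$. If $h\le1$, it is $O(n^{\gamma_{12}})$ by Lemma 4.1(a),(c),(d). In either case it is $o(n^h)$.

By Chen's relation, $\mathbf X_n^{12}(1)$ is its left Riemann sum over $K$ equal intervals plus $\sum_k\mathbf X_n^{12}(I_k)$, and likewise for $\mathbf B$. If $h>1$, these remainders are $O(K^{1-\alpha_{12}})$ in $\mathcal L^1$, and the means of the Riemann sums converge as $n\to\infty$. If $h\le1$, then $\mathbf X_n^{12}(1)$ is uniformly integrable. Hence $\mathbf E\mathbf X_n^{12}(1)\to\mathbf E\mathbf B^{12}(1)$, and (i) follows from Theorem 2.1 and the definition of the lift.

Now let $h\le1/2$. Then $d_1,d_2<0$, and (4.3) holds with some $q>2$. Normal limits for the corresponding areas of fractional Brownian motion appear in [16, 24]. We use a finitely dependent approximation of quadratic forms, as in [20].

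On $[-\pi,\pi]$, extended periodically, put $\phi_a(\lambda)=(1-e^{-i\lambda})^{-d_a}$, $D_n(\lambda)=\sum_{t=1}^ne^{it\lambda}$ and

$$g(\lambda)=\frac{\phi_1(\lambda)\phi_2(-\lambda)}{1-e^{-i\lambda}},\qquad g_n(\lambda)=g(\lambda)\mathbf 1_{|\lambda|>1/n}=\sum_j\beta_n(j)e^{ij\lambda}.$$

The $\beta_n(j)$ are real, and $|g(\lambda)|\sim|\lambda|^{-h}$ at zero. Write $G_n=\sum f_n(j,k)u_j^1u_k^2$. Then

$$\hat f_n(\lambda,\nu):=\sum_{j,k}f_n(j,k)e^{i(j\lambda+k\nu)}=\phi_1(\lambda)\phi_2(\nu)\frac{D_n(\lambda+\nu)-D_n(\nu)}{1-e^{-i\lambda}}.$$

We claim that $\hat f_n(\lambda,\nu)-g_n(\lambda)D_n(\lambda+\nu)$ has squared $L^2$ norm $O(n^{2h})$. The function $\phi_2$ is Hölder of order $-d_2$ and vanishes at zero, and

$$\int_{-\pi}^\pi|\nu|^{-2d_2}\min(n,|\nu|^{-1})^2\,d\nu\le Cn^{2H_2}.$$

So the region $|\lambda|>1/n$ contributes at most $Cn^{2H_2}\int_{1/n}^\pi\lambda^{-2d_1-2}d\lambda\le Cn^{2h}$. On the remaining region, summing first over the later time index gives $|\hat f_n|\le Cn|\lambda|^{-d_1}|\nu|^{-d_2}\min(n,|\nu|^{-1})$, with the same result. By Parseval's identity and (4.3),

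$$(4.12)\qquad \|G_n-\mathbf EG_n-Q_n(\beta_n)\|_q\le Cn^h,\qquad \|Q_n(\beta)\|_q\le C\Theta_1\Theta_2\sqrt n\,|\beta|_2,$$

where $Q_n(\beta)=\sum_{t=1}^n\xi_t$ and $\xi_t=\sum_j\beta(j)(u_{t+j}^1u_t^2-\mathbf Eu_j^1u_0^2)$.

(iii) Here $g\in L^2$, so $\beta_n$ converges in $\ell^2$ to some $\beta_\infty\ne0$. If $\beta$ has finite support, then $\xi_t$ is causal after a shift and has a summable dependence measure in $\mathcal L^2$. By the martingale approximation used above, $Q_n(\beta)/\sqrt n$ is asymptotically normal. By (4.12), its limiting standard deviation is Lipschitz in $\beta\in\ell^2$, and the conclusion passes to $\beta_\infty$ and to $G_n$. For iid normal innovations,

$$\sigma^2=\Omega_{11}\Omega_{22}|\beta_\infty|_2^2+\Omega_{12}^2\sum_j\beta_\infty(j)\beta_\infty(-j)\ge|\beta_\infty|_2^2\det\Omega .$$

(ii) As $\lambda\downarrow0$, we have $\lambda g(\lambda)^2\to-e^{i\pi(d_2-d_1)}$. Parseval's identity gives

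$$(4.13)\qquad \frac{|\beta_n|_2^2}{\log n}\to\frac1\pi,\qquad \frac{\sum_j\beta_n(j)\beta_n(-j)}{\log n}\to-\frac{\cos\pi(d_1-d_2)}\pi,\qquad \frac{|\beta_n(\cdot+1)-\beta_n|_2^2}{\log n}\to0.$$

Also $\sup_{n,j}|\beta_n(j)|<\infty$, since $g\in L^1$. Let $M=\lfloor n/\log^2n\rfloor$. For $|j|>M$, the average of $|e^{ijx}-1|^2$ over $0\le x\le1/M$ is bounded below. Splitting the integral at $|\lambda|=2/M$ and using $|g'(\lambda)|\le C|\lambda|^{-3/2}$, we get

$$\sum_{|j|>M}\beta_n(j)^2\le C\sup_{0\le x\le1/M}\int|g_n(\lambda+x)-g_n(\lambda)|^2d\lambda\le C\log(3n/M)=o(\log n).$$

We may therefore replace $\beta_n$ by its restriction $\beta$ to $[-M,M]$, which also satisfies (4.13).

Next replace $u_t$ by $\mathbf E(u_t\mid\varepsilon_{t-J},\dots,\varepsilon_t)$. The dependence coefficients of the difference are at most $2\delta_a(k)$, and each tends to zero as $J\to\infty$. Their sum thus tends to zero. By (4.3) the normalized error is uniformly small, and by (4.2) the long-run covariance matrices converge to $\Omega$. It suffices to treat a fixed $J$.

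Let $r_{ab}(t)=\mathbf Eu_0^au_t^b$. Then $\operatorname{cov}(\xi_0,\xi_t)$ equals

$$\sum_{j,k}\beta(j)\beta(k)\big\{r_{11}(t+k-j)r_{22}(t)+r_{12}(t-j)r_{21}(t+k)+\operatorname{cum}(u_j^1,u_0^2,u_{t+k}^1,u_t^2)\big\}.$$

The functions $r_{ab}$ and the cumulant have finite support. Hence $\sum_t|\operatorname{cov}(\xi_0,\xi_t)|=O(\log n)$, and the cumulant contributes $O(1)$. The covariances vanish for $|t|>2M+J=o(n)$. By the last relation in (4.13),

$$n^{-1}\operatorname{var}Q_n(\beta)=\Omega_{11}\Omega_{22}|\beta|_2^2+\Omega_{12}^2\sum_j\beta(j)\beta(-j)+o(\log n),$$

which gives the stated variance.

Finally, divide $\{1,\dots,n\}$ into blocks of length $\ell=\lfloor n/\log n\rfloor$ separated by gaps of length $2M+J+1$. By (4.3), the gaps and the remainder contribute $o(\sqrt{n\log n})$ in $\mathcal L^q$. The block sums are independent and have $\mathcal L^q$ norms $O(\sqrt{\ell\log n})$. The Lyapunov ratio is $O((\ell/n)^{q/2-1})\to0$, and (ii) follows. □

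*Proof of Theorem 3.2.* Let $\epsilon=n^{-H}$, $r=\lfloor1/H\rfloor\in\{2,3\}$ and $q=\min_aq_a$. Choose $\alpha<H$ with $\alpha>1/\min(q,r+1)$. By Taylor's formula, if a vector field $f$ and its derivatives up to order six are $O(\chi)$, $\chi\le1$, then the time-one flow of

$$\Phi(f)=f-\tfrac12Df\,f+\tfrac13Df\,Df\,f+\tfrac1{12}D^2f(f,f)$$

is $y\mapsto y+f(y)+O(\chi^4)$. This is the modified equation of Euler's method.

Apply this to $f_t=\epsilon\sum_aV_aX_t^a-\epsilon^2U-U_n$. Give $\epsilon$ weight one and $U_n$ weight three, and discard the terms of $\Phi(f_t)$ of weight greater than $r$. Since $\sum_j\psi_j=0$, we have $\sum_{k\in\mathbf Z}R(k)=0$, and so $\sum_{k\ge1}R(k)+R(0)/2=\Lambda_2$. After the monomials in $X_t$ are centered, the remaining field is

$$(4.14)\qquad F_t=\epsilon\sum_aV_aX_t^a+\sum_i\epsilon^{r_i}V_iM_t^i-\epsilon^2V_{\Lambda_2}-(U_n-\epsilon^3U^*).$$

Here $i$ runs over a finite set of new letters with weights $2\le r_i\le r$, and $M_t^i$ is a centered monomial in $X_t$ of degree at most $r_i$. The $C_b^\infty$ fields $V_i$ and $U^*$ do not depend on $n$ or $U_n$. The last bracket is absent if $r=2$.

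Give the old letters the parameters $(\alpha,q,0)$ and the new ones $(r_i\alpha,q/r_i,0)$, and put $x_{n,t}^i=\epsilon^{r_i}M_t^i$. The light words are those of total weight at most $r$. A light word of weight $k\ge2$ has $\gamma_w=\max(1/2,k/q)<k\alpha$. Since $N_1(X_0^a)<\infty$, Lemma 4.1 gives

$$N_\ell\Big(\sum_{t=1}^\ell x_{n,t}^i\Big)\le Cn^{-r_i(H-\alpha)}(\ell/n)^{r_i\alpha}.$$

So (4.4) holds, and the partial sums of the new letters tend to zero.

Take the counterterm $n\epsilon^2\Lambda_2+c_n'$. If $r=2$, let $c_n'=0$. If $r=3$, let $c_n'$ be the weight-three part of $\mathbf E\log\mathbf X_n(1)$ computed with the first term alone. By the proof of Theorem 2.2, this counterterm satisfies the hypothesis of Proposition 4.1. The enlarged rough paths therefore converge to the centered lift of $(B,0)$, which is $\mathbf B$ extended by zeros. Moreover, $|c_n'|/n\le Cn^{-3\alpha}$.

For $r=3$, define $U_n=\epsilon^3U^*+V_{c_n'}/n$. It has the stated form and size, since $\alpha$ can be arbitrarily close to $H$. By (R3) and (4.14), the equation driven by the enlarged rough path now advances over the $t$th grid interval by the time-one flow of $F_t$.

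Let $\chi_t=n^{-\alpha}(1+|X_t|)$ and $\theta=\min(q,r+1)$. Then $\mathbf E\sum_{t\le n}\chi_t^\theta=O(n^{1-\alpha\theta})\to0$, so $\sum_{t\le n}\chi_t^{r+1}\to0$ in probability. When $\max_t\chi_t$ is small, the flow of $F_t$ maps $y_{t-1}$ to $y_t+O(\chi_t^{r+1})$. The endpoint of the flow of $F_t+\rho$, as a function of the constant vector $\rho$, has derivative uniformly within $O(\chi_t)$ of the identity. Hence there is $\rho_t=O(\chi_t^{r+1})$ for which this endpoint is exactly $y_t$.

Adjoin letters whose vector fields are the constant coordinate fields, and translate the enlarged rough path in these directions by the polygon with steps $\rho_t$. By (R3), the resulting solution agrees with (3.1) at the grid points. The total variation of the polygon tends to zero in probability, so (R1) and (R2) complete the proof. □
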